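\documentclass[runningheads,a4paper]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage{algorithm}
\usepackage{algorithmic}

\numberwithin{equation}{section}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\mainmatter
\title{A $3/2$-Approximation Algorithm for the Maximum Edge 2-Coloring Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A $3/2$-Approximation Algorithm for Maximum Edge 2-Coloring}
\institute{}
\maketitle

\begin{abstract}
We give a deterministic polynomial-time $\frac32$-approximation algorithm for the Maximum Edge 2-Coloring problem. The best previous ratio for general graphs was $2$, and no constant ratio below $\frac32$ is possible under the Unique Games Conjecture, so our ratio is optimal under that conjecture. The algorithm combines a restricted partition of a Tutte set, computed by linear algebra over $\F_2$, with a restricted packing of triangles. Both restrictions protect the colors that a maximum matching provides. We analyze the packing by a token redistribution argument.
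\end{abstract}

\section{Introduction}

Given a simple graph $G$, the Maximum Edge 2-Coloring problem is to color the edges of $G$ with as many colors as possible, so that the edges at each vertex carry at most two colors. We call such an assignment a \emph{coloring}, and we say that a vertex \emph{sees} the colors of its edges. The optimum $\opt(G)$ is the anti-Ramsey number of the claw $K_{1,3}$ in $G$. The problem also models channel assignment in wireless networks whose nodes have two interfaces each \cite{rc}.

Feng, Zhang and Wang \cite{fzw} give a $2$-approximation algorithm. It assigns one color to each edge of a maximum matching and one color to each nontrivial component that remains when those edges are deleted. Adamaszek and Popa \cite{ap} show that the problem is APX-hard, and that it is hard to approximate within $\frac32-\epsilon$ under the Unique Games Conjecture. To our knowledge, no ratio below $2$ has been published for general graphs.

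Better ratios are known for special classes. For graphs with a perfect matching, Adamaszek and Popa \cite{ap} obtain $\frac53$, and Chandran, Lahiri and Singh \cite{cls} obtain $1+\frac2\delta$ when the minimum degree is $\delta$. Dvo\v{r}\'ak and Lahiri \cite{dl} give an approximation scheme for graphs that exclude a fixed minor. M\"omke et al.\ \cite{mprrv} simplify the graph before computing the matching. They reach $\frac{13}{8}$ for graphs with a perfect matching and $\frac32$ for subcubic and for claw-free graphs.

Our aim is to close the gap between $\frac32$ and $2$ for all graphs. The main obstacle appears when the graph is far from having a perfect matching. A vertex of the Tutte set then earns one color from the matching, but may earn two in an optimal coloring. Deciding which vertices earn two contains the Independent Set problem. Moreover, giving a second color to one vertex can destroy the matching colors of many others.

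One step of our approach, a triangle packing, draws loosely on the idea behind the Restricted $k$-Set Packing algorithm of F\"urer and Yu \cite{fy}, which builds on the semi-local optimization of Duh and F\"urer \cite{df}. There, large sets are packed only in ways that do not harm a matching-based completion, and the restriction is paid for by moving tokens along trees. We impose two restrictions in our algorithm, Restricted Partition and Packing (RPP). First, we divide the Tutte set into color classes only in ways that let the matching still supply further colors. Second, we pack triangles only in tree-like groups that cannot displace more matching edges than they contain triangles. Tokens account for what the optimum gains elsewhere. The resulting ratio is $\frac32$. Table 1 (Appendix Section 5) compares it with earlier ratios.

Two further ingredients come from earlier work. Our reduction rules are variants of those of M\"omke et al.\ \cite{mprrv}, and our token count extends their bound of about $\frac34$ colors per vertex in a simplified graph. Our pair of nested partitions is modeled on the dual of fractional matroid matching \cite{vv}, whose connection with noncommutative rank is due to Oki and Soma \cite{os}. What is new is that an optimal pair can be turned into a coloring with one color for every class of both partitions.

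Section 2 describes the algorithm and states the results. Section 3 treats the restricted triangle packing. Section 4 computes the restricted partition and proves the approximation ratio.

\section{Algorithm Description and the Main Theorem}

We begin with two known results. A graph is \emph{factor-critical} if deleting any one vertex leaves a graph with a perfect matching.

\begin{theorem}[Gallai--Edmonds, see \cite{lp}]\label{thm:ge}
For every graph $H$, a vertex set $Z$ with the following properties can be found in polynomial time. The odd components of $H-Z$ are factor-critical, and the even ones have perfect matchings. Every nonempty $Z'\subseteq Z$ has neighbors in more than $|Z'|$ odd components. The number of odd components minus $|Z|$ equals the number of vertices missed by a maximum matching of $H$.
\end{theorem}

The second result solves the maximum vanishing subspace problem, which is dual to computing the noncommutative rank.

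\begin{theorem}[\cite{hh}, see also \cite{iqs}]\label{thm:mvs}
Given the matrices of bilinear forms $B_1,\dots,B_m$ on $\F_2^n$, one can find in deterministic polynomial time subspaces $X,Y\subseteq\F_2^n$ that maximize $\dim X+\dim Y$ subject to $B_i(x,y)=0$ for all $x\in X$, $y\in Y$ and all $i$.
\end{theorem}

\paragraph{Reduction.}
A \emph{cactus} of size $t\ge1$ is a set of $t$ edge-disjoint triangles with connected union, in which exactly $t-1$ vertices lie in more than one triangle and each of these has degree $4$ in $G$. These vertices are the \emph{joints}. The other $t+2$ vertices are the \emph{tips}. The union has $2t+1$ vertices, and its only cycles are the $t$ triangles. A cactus is \emph{closed} if all its tips have degree $3$ in $G$. We apply the following rules as long as possible.
\begin{itemize}
\item[(R1)] Delete an isolated vertex, or delete a component consisting of one edge and reserve a color for it.
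\item[(R2)] Replace a vertex of degree $2$ by two vertices of degree $1$, one for each of its edges.
\item[(R3)] Delete the edges of a closed cactus and reserve a color for each of its triangles.
\end{itemize}

\begin{proposition}\label{p:reduce}
The rules can be exhausted in polynomial time. Suppose that they turn $G$ into $G'$ and reserve $g$ colors. Then every coloring of $G'$ with $k$ colors gives a coloring of $G$ with $k+g$ colors, and $\opt(G)\le\opt(G')+\frac32g$.
\end{proposition}

From now on $G$ is \emph{reduced}, meaning that no rule applies.

\begin{proposition}\label{p:barrier}
We can find in polynomial time a vertex set $A$ and a matching $M$ such that every component of $G-A$ is factor-critical, $M$ matches the vertices of $A$ into distinct components of $G-A$, and every vertex of $A$ has degree at least $2$.
\end{proposition}

Both propositions are proved in Appendix Section 6. By a \emph{component} we now mean a component of $G-A$, and we identify it with its vertex set. A component $Q$ is \emph{large} if $|Q|>1$. Every vertex of a large component has at least two neighbors in it, and hence has degree at least $3$ in $G$. If an edge of $M$ ends in $Q$, that end is the \emph{entry} of $Q$. We write $N_A(X)$ for the set of neighbors of $X$ in $A$.

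\paragraph{Clusters.}
A \emph{cluster} is a cactus inside a large component $Q$ in which every tip is of one of two kinds:
\begin{itemize}
\item a \emph{needle}, which has degree $3$ and all three neighbors in $Q$;
\item a \emph{port}, which has exactly two neighbors in $Q$.
\end{itemize}
The words needle and port always refer to tips of clusters. A large component is \emph{plain} if it contains no cluster, \emph{rich} if it contains a needle, and \emph{pure} otherwise.

\paragraph{The restricted partition.}
The following subsets of $A$ are called \emph{tied}: the two ends of each edge inside $A$; the set $N_A(x)$ for each port $x$; and the set $N_A(Q^\circ)$ for each large component $Q$, where $Q^\circ$ consists of the vertices of $Q$ that are not ports. A pair $(\cS,\cT)$ of partitions of $A$ is \emph{admissible} if $\cS$ refines $\cT$ and the following conditions hold.
\begin{itemize}
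\item[(A1)] Every tied set lies in one class of $\cT$.
\item[(A2)] For every one-vertex component $\{b\}$, the set $N_A(b)$ lies in one class of $\cT$ or meets at most two classes of $\cS$.
\item[(A3)] For every pure component $Q$ with an entry $x$, the set $N_A(x)$ lies in one class of $\cS$ or $N_A(Q)$ lies in one class of $\cT$.
\end{itemize}

Algorithm 1 lists the phases. A \emph{new} color is one that has not been used before.

\begin{algorithm}
\caption{Restricted Partition and Packing (RPP)}
\begin{algorithmic}
\STATE \COMMENT{\textbf{\emph{The Reduction Phase}}}
\STATE Exhaust (R1)--(R3). Compute $A$, $M$ and all clusters.
\STATE \COMMENT{\textbf{\emph{The Restricted Partition Phase}}}
\STATE Compute an admissible pair $(\cS,\cT)$ as in Section 4.1.
\STATE Give each class of $\cT$ a new color. Give each edge with an end in $A$ the color of the class of that end.
\FOR{each class $X$ of $\cS$}
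\STATE Choose $a\in X$, and let $ax$ be its edge in $M$.
\STATE Unless $x$ lies in a rich component, recolor all edges between $x$ and $X$ with one new color.
\ENDFOR
\STATE \COMMENT{\textbf{\emph{The Restricted Triangle Packing Phase}}}
\STATE Color the edges inside each large component as in Section 3.2.
\STATE Undo the reductions, using the reserved colors.
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Main]\label{thm:main}
RPP runs in deterministic polynomial time. For every simple graph $G$, it returns a coloring with at least $\frac23\opt(G)$ colors.
\end{theorem}

The matching lower bound is due to Adamaszek and Popa \cite{ap}. For completeness, Appendix Section 8 proves it in the following form.

\begin{theorem}\label{thm:hard}
Let $0<\epsilon<\frac12$. A polynomial-time $(\frac32-\epsilon)$-approximation algorithm for Maximum Edge 2-Coloring gives a polynomial-time $(2-\frac\epsilon2)$-approximation algorithm for Vertex Cover.
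\end{theorem}

\begin{remark}
Under the Unique Games Conjecture, approximating Vertex Cover within any constant below $2$ is NP-hard \cite{kr}. A recent preprint \cite{oai} announces this hardness without the conjecture. Given either, $\frac32$ is the exact approximation threshold of Maximum Edge 2-Coloring unless $\mathrm{P}=\mathrm{NP}$. Theorem \ref{thm:main} depends on neither.
\end{remark}

\section{The Restricted Triangle Packing Algorithm}

Throughout this section $Q$ is a large component. Put $\nu_Q=(|Q|-1)/2$, the size of a maximum matching in $Q$. Put $\beta_Q=1$ if $Q$ has at most one port and $N_A(Q^\circ)=\emptyset$, and put $\beta_Q=0$ otherwise. We first describe the clusters, then color $Q$, and finally bound what an optimal coloring can gain in $Q$.

\subsection{Clusters}

A \emph{cluster triangle} is a triangle of some cluster. A vertex of a cluster that has a neighbor in $A$ is a port. A vertex of a cluster that has an edge inside $Q$ but outside the cluster is a needle.

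\begin{proposition}\label{p:cluster}
Every cluster has a port. Every triangle, and every port, belongs to at most one cluster, and all clusters can be listed in polynomial time. If $Q$ is pure, then it contains exactly one cluster, and $G[Q]$ is the union of the triangles of that cluster.
\end{proposition}

\begin{proposition}\label{p:overlap}
If two cluster triangles share an edge, then both ends of that edge have degree $3$. Each cluster triangle has at most one shared edge. Each vertex lies in at most two cluster triangles, and if it lies in two, they contain all its edges.
\end{proposition}

The proofs are in Appendix Section 7.

\subsection{Coloring a Large Component}

The Restricted Partition Phase has already colored the edges between $Q$ and $A$. The edges of $M$ end in distinct components, so recoloring took place at no vertex of $Q$ other than its entry. There are three cases.

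\medskip\noindent
\textbf{Case 1 -- Matching.} Here $Q$ is plain, or $Q$ is pure and has an entry $x$ such that $N_A(x)$ meets more than one class of $\cS$. By (A1) or (A3), $N_A(Q)$ lies in one class of $\cT$. The \emph{background} color is the color of that class, or a new color if $N_A(Q)=\emptyset$. Let $x$ be the entry, or any vertex of $Q$ if there is no entry. Give each edge of a perfect matching of $Q-x$ a new color. Give all other edges inside $Q$ the background color.

\medskip\noindent
\textbf{Case 2 -- Triangles.} Here $Q$ is any other pure component. Give each of its triangles a new color.

\medskip\noindent
\textbf{Case 3 -- Triangles and a matching.} Here $Q$ is rich. The background color is the color of the class of $\cT$ containing $N_A(Q^\circ)$, or a new color if this set is empty. Choose a needle $u$ of a cluster $C$, and let $e=uu'$ be its edge outside $C$. Let $N$ be a perfect matching of $Q-u'$.
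\begin{enumerate}
\item Give each cluster triangle in $Q$ a new color. A shared edge takes the color of either of its triangles.
\item Give each uncolored edge of $N\cup\{e\}$ a new color.
\item Give each uncolored edge between two needles a new color.
\item Give all remaining edges inside $Q$ the background color.
\end{enumerate}

\begin{proposition}\label{p:color}
Every vertex of $Q$ sees at most two colors. The edges inside $Q$ receive at least $\nu_Q+\beta_Q$ new colors, and at least $\nu_Q+\beta_Q+1$ if $Q$ is rich.
\end{proposition}

The proof is in Appendix Section 7. The additional color of a rich component replaces the color that a class of $\cS$ may have skipped there.

\subsection{Analysis by Token Redistribution}

Fix an optimal coloring of $G$. Each of its colors forms a connected subgraph, since otherwise we could split that color. In this subsection, colors refer to this coloring. A color is \emph{outer} if a vertex of $A$ sees it, and \emph{inner} otherwise. Each inner color lies inside one large component. Let $i_Q$ be the number of inner colors in $Q$.

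Call $Q$ \emph{exceptional} if it is pure and has an entry whose edges to $A$ carry two colors. Let $D_Q$ be empty if $Q$ is exceptional, and let it be the set of all ports in $Q$ otherwise. We use the following three numbers:
\begin{itemize}
\item $o_Q$ is the number of colors on the edges between $Q\setminus D_Q$ and $A$;
\item $m_Q$ is the number of vertices in $D_Q$ whose edges to $A$ carry two colors;
\item $c_Q=\max\{o_Q-1,0\}+m_Q$.
\end{itemize}
Section 4.3 shows that $c_Q$ bounds the cost of imposing the restrictions of $Q$ on the optimum.

\begin{theorem}[Restricted Triangle Packing]\label{thm:token}
Every large component $Q$ satisfies
\[2i_Q+c_Q\le3(\nu_Q+\beta_Q).\]
\end{theorem}

\begin{proof}
We give $12$ tokens to each inner color in $Q$, and $6$ tokens to each color counted by $o_Q$. Each vertex counted by $m_Q$ receives $6$ tokens directly. The colors pass their tokens to vertices in two rounds. A \emph{triangle color} is an inner color whose edges form a triangle.

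\medskip\noindent
\textbf{Round 1 -- Inner colors.} A single edge or a path of two edges gives $6$ tokens to each of its two ends. A triangle color gives $4$ tokens to each of its vertices. Any other inner color has at least four vertices, and it gives $3$ tokens to each of four of them.

\medskip\noindent
\textbf{Round 2 -- Outer colors.} Each color counted by $o_Q$ chooses a vertex $x\in Q\setminus D_Q$ at which it appears on an edge to $A$. If it also appears on an edge $xy$ inside $Q$, it gives $3$ tokens to each of $x$ and $y$ for one such edge. Otherwise it gives $6$ tokens to $x$.

\begin{proposition}\label{p:token}
After Round 2, the following hold for every $v\in Q$.
\begin{itemize}
\item[(a)] If $v\in D_Q$, then $v$ has at most $6$ tokens, and exactly $4$ if it sees a triangle color.
\item[(b)] If $v$ sees no triangle color, it has at most $9$ tokens.
\item[(c)] If $v$ sees two triangle colors, it has degree $4$ and $8$ tokens.
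\item[(d)] If $v$ sees exactly one triangle color, it has at most $10$ tokens. It has at most $7$, unless it has exactly two neighbors in $Q$, or has degree $3$ and all its neighbors in $Q$.
\end{itemize}
\end{proposition}

Proposition \ref{p:token} is proved in Appendix Section 7. Only vertices of triangle colors can exceed $9$ tokens, and the last round deals with them.

\medskip\noindent
\textbf{Round 3 -- Groups of triangles.} A \emph{group} is a maximal connected union of triangle colors in $Q$. The vertices of each group pool their tokens.

\medskip
Consider a group with $t$ triangles. Let $s$ of its vertices lie in two of the triangles, so that $3t-2s$ lie in exactly one. Since the group is connected, $s\ge t-1$. Let $d$ of its vertices belong to $D_Q$. These are ports, so each lies in one triangle only. Define the \emph{excess} of the group as its number of tokens minus $9$ times its number of vertices. By (a), (c) and (d), the excess is at most
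\[(3t-2s)-s-6d=3(t-s)-6d\le3-6d.\]
We claim that the excess is at most $-3d$. This is clear if $d\ge1$ or $s\ge t$.

So let $d=0$ and $s=t-1$. Then the group is a cactus. It is not a cluster. Indeed, if $Q$ is not exceptional, a cluster has a port and this port belongs to $D_Q$. If $Q$ is exceptional, its only cluster contains the entry, which sees two outer colors and therefore no triangle color. Hence some tip of the group has at most $7$ tokens by (d). This lowers the bound on the excess from $3$ to $0$, which proves the claim.

A vertex outside all groups has at most $9$ tokens, and at most $6$ if it belongs to $D_Q$. Summing over $Q$ gives
\[12i_Q+6o_Q+6m_Q\le9|Q|-3|D_Q|=18\nu_Q+9-3|D_Q|.\]
We divide by $6$ and round down:
\begin{equation}\label{eq:tok}
2i_Q+o_Q+m_Q\le3\nu_Q+\left\lfloor\frac{3-|D_Q|}{2}\right\rfloor.
\end{equation}
If $o_Q\ge1$, or if $o_Q=0$ and $|D_Q|\ge2$, then (\ref{eq:tok}) gives $2i_Q+c_Q\le3\nu_Q$. In the remaining case, $o_Q=0$ and $|D_Q|\le1$. Then $Q$ is not exceptional, it has at most one port, and $N_A(Q^\circ)=\emptyset$. So $\beta_Q=1$, and (\ref{eq:tok}) gives $2i_Q+c_Q\le3\nu_Q+1\le3(\nu_Q+\beta_Q)$. \qed
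\end{proof}

\section{Analysis of the Algorithm RPP}

All sums over $Q$ in this section range over the large components.

\subsection{Computing the Restricted Partition}

We work in the space $\F_2^A$ of functions from $A$ to $\F_2$. For $Z\subseteq A$, let $\Delta(Z)$ be the set of linear forms $\varphi\mapsto\varphi(a)+\varphi(a')$ with $a,a'\in Z$. They all vanish at $\varphi$ exactly when $\varphi$ is constant on $Z$. We use the following bilinear forms in $(\varphi,\psi)$.
\begin{itemize}
\item[(F1)] $p(\varphi)p(\psi)$, for every tied set $Z$ and every $p\in\Delta(Z)$.
\item[(F2)] $p(\varphi)r(\psi)+r(\varphi)p(\psi)$, for every one-vertex component $\{b\}$ and all $p,r\in\Delta(N_A(b))$.
\item[(F3)] $p(\varphi)r(\psi)+r(\varphi)p(\psi)$, for every pure component $Q$ with an entry $x$, every $p\in\Delta(N_A(x))$ and every $r\in\Delta(N_A(Q))$.
\end{itemize}
There are polynomially many forms, and all are symmetric. A pair $(X,Y)$ of subspaces is \emph{vanishing} if all these forms are zero on $X\times Y$. Let $\sigma$ be the maximum of $\dim X+\dim Y$ over all vanishing pairs.

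\begin{lemma}\label{l:pair}
An admissible pair with $|\cS|+|\cT|\ge\sigma$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Theorem \ref{thm:mvs} gives a vanishing pair $(X,Y)$ that attains $\sigma$. Put $U=X\cap Y$ and $U'=X+Y$. Since the forms are symmetric, $(U,U')$ is also vanishing. Moreover $U\subseteq U'$ and $\dim U+\dim U'=\sigma$.

Put two vertices of $A$ in the same class of $\cT$ if every function in $U$ agrees on them. Define $\cS$ from $U'$ in the same way. Then $\cS$ refines $\cT$. Every function in $U$ is constant on the classes of $\cT$, so $|\cT|\ge\dim U$. Likewise $|\cS|\ge\dim U'$.

For (A1), take $\psi=\varphi\in U$ in (F1). This gives $p(\varphi)=0$, so $\varphi$ is constant on every tied set.

For (A2), suppose that $N_A(b)$ does not lie in one class of $\cT$. Choose $\varphi\in U$ and $p\in\Delta(N_A(b))$ with $p(\varphi)=1$. By (F2), $r(\psi)=r(\varphi)p(\psi)$ for all $\psi\in U'$ and $r\in\Delta(N_A(b))$. So any two neighbors of $b$ on which $\varphi$ agrees lie in the same class of $\cS$. As $\varphi$ takes only two values, $N_A(b)$ meets at most two classes.

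For (A3), the entry $x$ is a port, so $N_A(x)$ is tied. Hence $p(\varphi)=0$ for all $\varphi\in U$, and (F3) reduces to $r(\varphi)p(\psi)=0$. Thus either every $p$ vanishes on $U'$, or every $r$ vanishes on $U$. These are the two alternatives in (A3). \qed
\end{proof}

\subsection{The Number of Colors Found}

\begin{lemma}\label{l:alg}
On a reduced graph, RPP returns a coloring with at least $\sigma+\sum_Q(\nu_Q+\beta_Q)$ colors.
\end{lemma}

\begin{proof}
By (A1), an edge inside $A$ gets the same color from both ends. A vertex of $A$ sees at most the color of its class in $\cT$ and the color of its class in $\cS$. The vertices of large components see at most two colors by Proposition \ref{p:color}.

Consider a one-vertex component $\{b\}$. At most one class of $\cS$ recolors edges at $b$. So if $N_A(b)$ lies in one class of $\cT$, then $b$ sees at most two colors. Otherwise $N_A(b)$ meets at most two classes of $\cS$, by (A2). The edges from $b$ to any one class of $\cS$ have a common color, so again $b$ sees at most two colors.

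Every vertex of $A$ has at least two edges, and at most one of them is recolored from its side. An edge inside $A$ is never recolored. Hence all $|\cT|$ colors of the classes of $\cT$ appear. Every class of $\cS$ adds one color, unless its chosen edge of $M$ ends in a rich component. Each rich component is responsible for at most one such class, and it supplies one additional color by Proposition \ref{p:color}. The total is at least $|\cT|+|\cS|+\sum_Q(\nu_Q+\beta_Q)$, and Lemma \ref{l:pair} completes the proof. \qed
\end{proof}

\subsection{An Upper Bound on the Optimum}

We return to the optimal coloring fixed in Section 3.3. Let $K$ be its number of outer colors.

\begin{lemma}\label{l:opt}
We have $\sigma\ge|A|$ and $\sigma\ge2(K-|A|)-\sum_Qc_Q$.
\end{lemma}

\begin{proof}
The pair $(\{0\},\F_2^A)$ is vanishing, which gives the first inequality.

Let $W$ be the space of functions $\varphi\in\F_2^A$ such that, for each outer color $c$, all vertices of $A$ that see $c$ have a common value $\varphi(c)$. Form a multigraph on the outer colors, with one edge for each vertex of $A$ that sees two colors, joining these two colors. The functions in $W$ correspond to arbitrary choices of one value for each connected component of this multigraph. It has $K$ nodes and at most $|A|$ edges, so $\dim W\ge K-|A|$.

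For each large component $Q$ we impose $c_Q$ linear equations on $W$. The colors counted by $o_Q$ must all have the same value. For each vertex counted by $m_Q$, its two colors must have the same value. Let $W_0\subseteq W$ be the resulting subspace. Then
\[\dim W_0\ge\dim W-\sum_Qc_Q.\]
Every $\varphi\in W_0$ is constant on $N_A(Q\setminus D_Q)$, and on $N_A(x)$ for each $x\in D_Q$. It remains to show that $(W_0,W)$ is vanishing.

Every $\varphi\in W$ agrees on the two ends of an edge inside $A$. Every other tied set is contained in $N_A(Q\setminus D_Q)$ for some $Q$, or equals $N_A(x)$ for some $x\in D_Q$. So the forms (F1) are zero on $W_0\times W$.

For (F2), let $c$ and $c'$ be the colors seen by $b$, where possibly $c=c'$. Put $\lambda(\varphi)=\varphi(c)+\varphi(c')$. On $W$, each form in $\Delta(N_A(b))$ equals $0$ or $\lambda$. Hence $p(\varphi)r(\psi)=r(\varphi)p(\psi)$ for all $\varphi,\psi\in W$, and the sum of the two is zero.

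For (F3), suppose first that $Q$ is not exceptional. Then the edges from the entry to $A$ have one color, so $p$ vanishes on $W$. If $Q$ is exceptional, then $D_Q=\emptyset$, so both $p$ and $r$ vanish on $W_0$. In both cases the form is zero on $W_0\times W$.

Therefore $\sigma\ge\dim W_0+\dim W\ge2(K-|A|)-\sum_Qc_Q$. \qed
\end{proof}

\begin{proof}[Theorem \ref{thm:main}]
The running time is polynomial by Propositions \ref{p:reduce}--\ref{p:cluster} and Lemma \ref{l:pair}. By Proposition \ref{p:reduce}, it suffices to prove the ratio for a reduced graph. Adding the two inequalities of Lemma \ref{l:opt} with weights $1$ and $\frac12$ gives $K\le\frac32\sigma+\frac12\sum_Qc_Q$. Theorem \ref{thm:token} now yields
\[\opt(G)=K+\sum_Qi_Q\le\frac32\sigma+\frac12\sum_Q(2i_Q+c_Q)\le\frac32\Big(\sigma+\sum_Q(\nu_Q+\beta_Q)\Big).\]
By Lemma \ref{l:alg}, the right-hand side is at most $\frac32$ times the number of colors found by RPP. \qed
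\end{proof}

\newpage
\section*{Appendix}

\section{Comparison with Previous Approximation Ratios}

\begin{table}
\caption{Approximation ratios for Maximum Edge 2-Coloring}
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
Graph class & \cite{fzw} & \cite{ap} & \cite{mprrv} & RPP \\
\hline
Subcubic or claw-free & $2$ & -- & $1.5$ & $1.5$ \\
With a perfect matching & $2$ & $1.667$ & $1.625$ & $1.5$ \\
All graphs & $2$ & -- & -- & $1.5$ \\
\hline
\end{tabular}
\end{center}
\end{table}

\section{Proofs in Section 2}

\begin{proof}[Proposition \ref{p:reduce}]
A vertex of a closed cactus is a joint exactly when it has degree $4$. One triangle at a joint determines the other. So we can grow the only possible closed cactus from each triangle of $G$ and test it. No rule creates a vertex of degree $2$ or increases the number of edges. Rule (R2) removes a vertex of degree $2$, and the other rules delete edges or isolated vertices. Hence the process takes polynomial time.

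It suffices to prove the two claims for one application of a rule. They are clear for (R1). Rule (R2) does not change the set of colorings, since a vertex of degree $2$ cannot see more than two colors.

Consider (R3) with a cactus of size $t$. After the deletion, each joint has no edge and each tip has one. So we can add one new color for each triangle to any coloring of the remaining graph.

Conversely, restrict an optimal coloring of $G$ to the remaining edges, and call a color \emph{lost} if it disappears. Each lost color is seen by at least two vertices of the cactus. A joint sees at most two lost colors. A tip sees at most one, since the color of its remaining edge is not lost. So at most $\frac12\big(2(t-1)+(t+2)\big)=\frac32t$ colors are lost. \qed
\end{proof}

\begin{proof}[Proposition \ref{p:barrier}]
Start with the set $A$ that Theorem \ref{thm:ge} gives for $G$. Each of its vertices has at least two neighbors. By Hall's theorem, there is a matching $M$ of $A$ into distinct odd components.

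Suppose that $G-A$ has an even component $C$. It has a perfect matching. Since (R1) does not apply, some $v\in C$ has degree at least $2$ in $G$. A maximum matching of $C-v$ misses exactly one vertex. Let $Z$ be the set that Theorem \ref{thm:ge} gives for $C-v$. Then $C-v-Z$ has exactly $|Z|+1$ odd components, all factor-critical, and its even components have perfect matchings.

A perfect matching of $C$ has an edge from each of these odd components to $Z\cup\{v\}$. Hence it matches $Z\cup\{v\}$ into distinct odd components. Add $Z\cup\{v\}$ to $A$, and add those edges to $M$. All the added vertices have degree at least $2$. Repeat until no even component remains. \qed
\end{proof}

\section{Proofs in Section 3}

\begin{proof}[Proposition \ref{p:cluster}]
A cluster without a port would be a closed cactus, but (R3) does not apply.

A vertex of a cluster is a port, a needle or a joint according as it has $2$, $3$ or $4$ neighbors in $Q$. One triangle at a joint determines the other. So any one triangle determines the whole cluster, which we can grow and test in polynomial time. A port lies in only one triangle of $G[Q]$, and hence in only one cluster.

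If a cluster has no needle, it contains every edge of $G[Q]$ at each of its vertices. Since $Q$ is connected, $G[Q]$ is then the union of its triangles. This union has no other triangles, so $Q$ has no other cluster. \qed
\end{proof}

\begin{proof}[Proposition \ref{p:overlap}]
Let $vwp$ and $vwp'$ be distinct triangles of clusters $C$ and $C'$. The vertex $v$ has at least three neighbors in $Q$, so it is not a port. Suppose that it is a joint, and let $r$ be its fourth neighbor. Then $C$ contains $vp'r$, and $C'$ contains $vpr$.

The edges $wp'$ and $pr$ join vertices of $C$. Neither is an edge of $C$, because the only cycles in $C$ are its own triangles. So $w,p,p',r$ are all needles of $C$. Hence $C$ consists of the two triangles at $v$ and has no port, contradicting Proposition \ref{p:cluster}. Thus $v$ has degree $3$, and by symmetry so does $w$.

If a cluster triangle had two shared edges, all three of its vertices would be needles. It would then be a whole cluster without a port, which is again impossible.

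A port lies in one cluster triangle. A joint lies in exactly two, since a third would share an edge at a vertex of degree $4$. A needle lies in at most two, since three triangles at a vertex of degree $3$ would each have two shared edges. Finally, two cluster triangles at a joint or at a needle contain all its edges. \qed
\end{proof}

\begin{proof}[Proposition \ref{p:color}]
\emph{Case 1.} Every vertex other than $x$ sees at most the background color and the color of its matching edge. The vertex $x$ sees at most the background color and the color of one class of $\cS$. The matching gives $\nu_Q$ new colors.

A pure component has at least three ports. So if $\beta_Q=1$, then $Q$ is plain and $N_A(Q)=\emptyset$. In that case the background color is new, and it appears because all degrees in $Q$ are at least $3$.

\emph{Case 2.} A joint sees two triangle colors. The edges from a port to $A$ initially have one color, by (A1). If $Q$ has an entry $x$, then $N_A(x)$ lies in one class of $\cS$, so these edges at $x$ are recolored all together or not at all. Hence every port sees two colors. There are $\nu_Q$ triangles, and $\beta_Q=0$.

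\emph{Case 3.} No edge between $Q$ and $A$ has been recolored. By Proposition \ref{p:overlap}, a vertex in two cluster triangles sees at most their two colors. A vertex in exactly one cluster triangle is a needle with one further edge, or a port whose further edges have one color by (A1). A vertex in no cluster meets at most one edge of $N\cup\{e\}$, and all its other edges have the background color. So every vertex sees at most two colors.

Let $\tau$ be the number of cluster triangles in $Q$. Each has an edge that is not shared, so Step 1 produces $\tau$ colors. A cluster of size $t$ has $2t+1$ vertices and therefore contains at most $t$ edges of $N$. Summing over the clusters, at most $\tau$ edges of $N$ lie in cluster triangles. Thus the triangles and $N$ give at least $|N|=\nu_Q$ new colors.

We now find one more. If $e$ lies in no cluster triangle, it gets its own color in Step 2, and $e\notin N$. Otherwise $e$ lies in a cluster triangle $uu'w$, which shares the edge $uw$ with the triangle $uwp$ of $C$. Both $u$ and $w$ have degree $3$, so their only other neighbors are $p$ and $u'$. Since $N$ covers $u$ and $w$ but misses $u'$, it contains $uw$. This edge was counted for two clusters, so at most $\tau-1$ edges of $N$ lie in cluster triangles. In both cases Steps 1 and 2 give at least $\nu_Q+1$ new colors.

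Finally, let $\beta_Q=1$. Then $Q$ has one port, so $C$ is its only cluster, and the background color is new. If $Q$ has a vertex outside $C$, that vertex has an edge of the background color, and we get $\nu_Q+2$ new colors.

Otherwise $C$ has size $t=\nu_Q$, and the edges of $G[Q]$ outside $C$ form a perfect matching of its $t+1$ needles. So $t$ is odd, and $t\ne1$ because $G$ is simple. Steps 1--3 give $t+\frac{t+1}{2}\ge\nu_Q+2$ new colors. \qed
\end{proof}

\begin{proof}[Proposition \ref{p:token}]
Let $v\in D_Q$. Its neighbors in $Q$ belong to its cluster, so any of them with a neighbor in $A$ is a port and lies in $D_Q$. Hence $v$ receives nothing in Round 2. If $v$ is counted by $m_Q$, it sees no inner color and has $6$ tokens. Otherwise it sees at most one inner color, since it has an edge to $A$. This proves (a), and it also gives the bounds in (b) and (d) for vertices of $D_Q$.

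Now let $v\notin D_Q$. Call a color seen by $v$ \emph{light} at $v$ if it appears on exactly one edge at $v$, or on no edge at $v$ inside $Q$. By the rules of Rounds 1 and 2, a color that is not a triangle color gives $v$ at most $6$ tokens if it is light at $v$, and at most $3$ otherwise.

At most one color is light at $v$. Indeed, $v$ has at least two edges inside $Q$, and a light color covers at most one of them. With two light colors, each would cover one such edge and no other edge at $v$, so $v$ would have degree $2$. This proves (b).

If $v$ sees two triangle colors, they cover all its edges and give it $4$ tokens each. This proves (c).

If $v$ sees exactly one triangle color, its second color covers all its edges outside that triangle. So $v$ has at most $4+6$ tokens, and at most $4+3$ unless the second color is light. If it is light, then either $v$ has exactly two neighbors in $Q$, or $v$ has degree $3$ and its third edge lies inside $Q$. This proves (d). \qed
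\end{proof}

\section{Tightness of the Ratio}

\begin{proof}[Theorem \ref{thm:hard}]
By the theorem of Nemhauser and Trotter \cite{nt}, it suffices to approximate Vertex Cover on graphs $H$ with $n$ vertices, no isolated vertex, and minimum vertex cover size $\tau\ge n/2$. Graphs with $n<24/\epsilon$ can be solved exactly, so assume $n\ge24/\epsilon$. Let $\alpha=n-\tau$.

Build $G$ on the vertices of $H$ and one further vertex $h$, without the edges of $H$. Attach a leaf to each vertex of $H$. For each edge $uv$ of $H$, add a vertex $b_{uv}$ adjacent to $u$, $v$ and $h$.

Let $I$ be a maximum independent set of $H$. Give each leaf edge its own color. For each $u\in I$, give the other edges at $u$ one new color. Give all remaining edges one further color. This is a coloring, so $\opt(G)\ge n+\alpha$.

Conversely, take any coloring of $G$ with $k$ colors. For each of the $n+1$ vertices of $V(H)\cup\{h\}$ in turn, merge the colors that it sees. At least $k-n-1$ colors remain, and they partition $V(H)\cup\{h\}$ into that many classes. Since $b_{uv}$ sees at most two colors, two of $u,v,h$ lie in the same class. Choosing one vertex from each class other than that of $h$ therefore gives an independent set of $H$ of size at least $k-n-2$.

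Run the assumed algorithm on $G$, and return the complement of this independent set. If $\tau\ge(1+\epsilon)n/2$, then every vertex cover has size at most $2\tau/(1+\epsilon)\le(2-\epsilon)\tau$. Otherwise $n+\alpha>(3-\epsilon)n/2$, and the algorithm finds
\[k\ge\frac{3-\epsilon}{3-2\epsilon}\,n\ge\Big(1+\frac\epsilon3\Big)n\]
colors. The independent set then has size at least $\epsilon n/3-2\ge\epsilon n/4$. Its complement has size at most $(1-\frac\epsilon4)n\le(2-\frac\epsilon2)\tau$. \qed
\end{proof}

\end{document}
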